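# TASEP on a ring at and beyond the relaxation time: all densities, sharp rates, and the Brownian limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Liu found the limiting current distributions of TASEP on a ring of size $L$, for step and flat data, at times of order $L^{3/2}$ and densities bounded away from $0$ and $1$. We prove a total variation version of their theorem with an explicit error, uniformly over all densities and all times from the relaxation scale to infinity. It gives the exact order of the Kolmogorov distance on the relaxation scale. Beyond that scale we prove Brownian fluctuations for every initial configuration. This settles the small-period conjecture for the periodic KPZ fixed point.

## 1. Introduction

### Setting

Consider rate-one TASEP on $\mathbb Z/L\mathbb Z$ with $N\ge1$ particles and $M=L-N\ge1$ holes. Lift it to $\mathbb Z$, with positions $\mathsf y_{p+1}(t)<\mathsf y_p(t)$ and $\mathsf y_{p+N}=\mathsf y_p-L$. Put $\mathcal N_t(m)=\max\{p:\mathsf y_p(t)>m\}$, so that $\mathcal N_t(m)-\mathcal N_0(m)$ is the current through the bond $(m,m+1)$. Define
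$$\rho=\frac NL,\quad \bar\rho=1-\rho,\quad \delta=1-2\rho,\quad n=\frac{NM}L,\quad \varepsilon=n^{-1/2},\quad \tau=\frac{t\sqrt n}{L^2},\quad \gamma=\frac{m-\delta t}L,$$
$$H_t(m)=\varepsilon\Big(\frac{nt}{L-1}-\mathcal N_t(m)-\rho m\Big).$$
Note that $n\le\min(N,M)\le 2n$. The two initial conditions of [1] are the following.

- **Step:** $\mathsf y_p(0)=1-p$ for $1\le p\le N$. Put $\mathsf X=H_t(m)$ and $\Phi(X)=F_2(X-\tau;\tau,\gamma)$.
- **Flat:** $L=dN$ for an integer $d\ge2$, and $\mathsf y_p(0)=-d(p-1)$. Put $\mathsf X=H_t(m)+\varepsilon(2-\rho)/3$ and $\Phi(X)=F_1(X-\tau;\tau)$.

Here $F_1,F_2$ are the continuous distribution functions of [1, §4], recalled in Section 2. The variable $\mathsf X$ takes values in a coset $\Lambda$ of $\varepsilon\mathbb Z$.

### Previous results

Baik and Liu [1, Theorems 3.1–3.4] proved that $\mathsf X$ converges in law to $\Phi$ when $L\to\infty$ with $\tau$ fixed and $\rho$ bounded away from $0$ and $1$. Prolhac [8] independently gave a non-rigorous derivation. The theorem was extended to stationary data [7] and to multipoint distributions [2, 3].

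The most general results are from 2026. Baik, Liao and Liu [5] treat all upper semicontinuous initial profiles and so construct the periodic KPZ fixed point. Aggarwal, Corwin and Schmid [6] construct the periodic directed landscape and prove convergence for ASEP. All these limit theorems take $N\asymp M\asymp L$ and $\tau$ fixed, and are stated without a rate. For general densities, Schmid and Sly [9] showed that the mixing time is of order $L^2/\sqrt n$.

For large $\tau$, Baik, Liu and Silva [4] proved a one-point Gaussian limit in the iterated order $L\to\infty$, then $\tau\to\infty$. This was extended to general profiles in [5]. Convergence to Brownian motion was conjectured in [2], and for general profiles in [5, §1.2]. Variance estimates for the KPZ equation on a large torus are in [12].

### New results

**Theorem 1.** Fix $\tau_0>0$. There are $C,c,n_0>0$ such that the following holds for step and flat data, all $N,L,m$, and all $t$ with $\tau\ge\tau_0$.

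(a) We have
$$\sum_{X\in\Lambda}\Big|\mathbb P(\mathsf X=X)-\big(\Phi(X)-\Phi(X-\varepsilon)\big)\Big|\le C\mathcal E,\qquad
\mathcal E=\begin{cases}\dfrac1n+\dfrac{|\delta\sin 2\pi\gamma|\,e^{-c\tau}}{\sqrt n}&\text{(step)},\\[2mm] \dfrac1n&\text{(flat)}.\end{cases}$$

(b) We have
$$\frac c{\sqrt{n\tau}}\le\sup_{X\in\mathbb R}|\mathbb P(\mathsf X\le X)-\Phi(X)|\le \frac C{\sqrt{n\tau}}+\frac Cn .$$

(c) If $n\ge n_0$, the lower limit as $t\to\infty$ of the sum in (a) is at least $c/n$.

Thus for bounded $\tau$ the Baik–Liu limit holds **if and only if** $\min(N,L-N)\to\infty$, and the Kolmogorov distance has exact order $n^{-1/2}$. By (c), the time-uniform term $1/n$ in (a) cannot be improved at any density. Since $\{\mathsf y_p(t)>m\}=\{\mathcal N_t(m)\ge p\}$, part (a) also gives every tagged-particle distribution function up to $C\mathcal E$.

Let $\mathsf v=\sqrt\pi/2$, let $d_W$ be the Wasserstein-1 distance, and let $\mathsf B$ be standard Brownian motion.

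**Theorem 2.** There are absolute constants $C,n_0$ such that for $n\ge n_0$, $\tau\ge1$, every $m$ and **every** initial configuration,
$$d_W\big(H_t(m)-\max H_0,\ \mathrm N(0,\mathsf v\tau)\big)+\mathbb E\big[\max H_t-H_t(m)\big]\le C\big(1+\sqrt\tau/n\big).$$
Consequently, fix $\tau_1,\dots,\tau_k>0$, put $t_i=\tau_iTL^2/\sqrt n$, and let $n,T\to\infty$ in any manner. For arbitrary initial configurations and sites $m_i$,
$$\Big(\frac{H_{t_i}(m_i)-\max H_0}{\sqrt{\mathsf vT}}\Big)_{i\le k}\Rightarrow(\mathsf B(\tau_i))_{i\le k}.$$

**Corollary 3.** Let $\mathcal H(\gamma,\tau;\mathfrak h)$ be the periodic KPZ fixed point of [5], with period one. For arbitrary periodic upper semicontinuous profiles $\mathfrak h_T\not\equiv-\infty$ and positions $\gamma_{i,T}$, as $T\to\infty$,
$$\Big(\frac{\mathcal H(\gamma_{i,T},T\tau_i;\mathfrak h_T)+T\tau_i-\max\mathfrak h_T}{\sqrt{\mathsf vT}}\Big)_{i\le k}\Rightarrow(\mathsf B(\tau_i))_{i\le k}.$$

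Taking $T=\mathrm p^{-3/2}$, where $\mathrm p$ is the period, gives the small-period conjecture of [5, §1.2]. Theorem 1 concerns one-point laws for the two initial conditions of [1]. We do not claim rates for the multipoint limits of [5, 6].

### Method

We start from the finite-time formulas of [1] and use a conformal coordinate in which the relevant Bethe roots coincide exactly with their limits. We then enlarge the contour beyond the unit circle and treat one term separately. Continuation past the branch point $z=1$ also appears in [4, 14]. Lattice shifts that improve the rate of convergence are known on the line [13].

Below, $C$ and $c$ depend only on $\tau_0$. We write
$$x=X-\tau,\qquad \kappa=-x/\tau,\qquad \mu=\min(X^2/\tau,|X|).$$

## 2. The limit series

Let $z\in\Omega=\mathbb C\setminus[1,\infty)$. We also allow boundary values on either side of $(1,\infty)$. Put
$$A_1=-\frac{\mathrm{Li}_{3/2}(z)}{\sqrt{2\pi}},\quad A_2=-\frac{\mathrm{Li}_{5/2}(z)}{\sqrt{2\pi}},\quad B=\frac12\int_0^z\big(yA_1'(y)\big)^2\frac{dy}y,\quad \ell(\omega)=\log(1-ze^{\omega^2/2}).$$

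Write $z=e^\nu$ with $\nu=R+i\theta$ and $|\theta|\le\pi$. Let $\eta_j=\sqrt{-2(\nu+2\pi ij)}$, with $a_j=\operatorname{Re}\eta_j\ge0$. The solutions of $e^{-\xi^2/2}=z$ are the *left nodes* $-\eta_j$ and the *right nodes* $\eta_j$. We have $|\eta_j|^2=2a_j^2+2R$ and $a_j^2(a_j^2+2R)=(\theta+2\pi j)^2$. For $R\ge1$ it follows that
$$a_j\ge a_0,\qquad a_j|\eta_j|^2\ge|j|,\qquad a_j\ge R^{-1/2}\ \ (j\ne0),\qquad|\eta_i+\eta_j|\ge R^{-1/2}.\tag{1}$$

A *state* is a pair $(U,V)$ of finite sets of left and right nodes with $|U|=|V|$. In the flat case we require $V=-U$. Define
$$h(\pm\eta_j)=\int_{i\mathbb R}\frac{\ell(\omega)}{\omega+\eta_j}\frac{d\omega}{2\pi i},\qquad \langle f\rangle=\sum_Uf-\sum_Vf+\int_{i\mathbb R}f'\ell\,\frac{d\omega}{2\pi i}.$$
The last integral is $A_1$ for $f=\xi$, is $A_2$ for $f=-\xi^3/3$, and vanishes for even $f$. The weight of a state is
$$W=e^{\langle x\xi+\gamma\xi^2/2-\tau\xi^3/3\rangle}\times\begin{cases}e^{2B}\det\Big[\dfrac1{\xi-\eta}\Big]_{U\times V}^2\displaystyle\prod_{\xi\in U\cup V}\frac{e^{2h(\xi)}}\xi&\text{(step)},\\[3mm](1-z)^{-1/4}e^{B}\det\Big[\dfrac1{\xi+\xi'}\Big]_{U\times U}\displaystyle\prod_{\xi\in U}\frac{-e^{2h(\xi)}}\xi&\text{(flat)}.\end{cases}$$
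Expanding the Fredholm determinants in [1, §4] gives
$$\Phi(X)=\oint\sum_{(U,V)}W\,\frac{dz}{2\pi iz}\tag{2}$$
on circles of radius less than one.

We use classical facts about $Z_a(\nu)=\mathrm{Li}_a(e^\nu)-\Gamma(1-a)(-\nu)^{a-1}$ for half-integer $a$. This function is holomorphic in $|\operatorname{Im}\nu|<2\pi$ and real on $\mathbb R$. It satisfies $Z_a'=Z_{a-1}$ and $Z_a(0)=\zeta(a)$. Moreover
$$Z_{-1/2}(\nu)=\frac{\sqrt\pi}2\sum_{j\ne0}(-\nu-2\pi ij)^{-3/2},\qquad Z_a(\nu)\sim-\frac{R^a}{\Gamma(a+1)}\quad(a>0,\ R\to\infty),\tag{3}$$
uniformly in $|\theta|\le\pi$.

By [1, §4], $\frac d{d\nu}h(\eta_j)=-\mathrm{Li}_{1/2}(z)/(\sqrt{2\pi}\,\eta_j)$. Integrate this, and the derivative of $B$, from $-1/e$ to $-e^R$ and then along the circle. This gives
$$|h|\le CR,\qquad |B|\le CR^2\qquad(R\ge1).\tag{4}$$

Finally, put $Y_\kappa=\kappa Z_{3/2}-Z_{5/2}$ and $\chi(a)=a(2R-\kappa+\frac23a^2)$. Then $\operatorname{Re}(\kappa\eta_j+\eta_j^3/3)=-\chi(a_j)$ and $\langle\xi^2/2\rangle\in2\pi i\mathbb Z$. Hence
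$$\operatorname{Re}\langle x\xi+\gamma\xi^2/2-\tau\xi^3/3\rangle=\tau\operatorname{Re}(A_2-\kappa A_1)-\tau\sum_{\pm\eta_j\in U\cup V}\chi(a_j),\tag{5}$$
$$\operatorname{Re}(A_2-\kappa A_1)-\chi(a_0)=\operatorname{Re}Y_\kappa(\nu)/\sqrt{2\pi}.\tag{6}$$

## 3. Choice of contours

We use the values $\zeta(\frac12)=-1.460\ldots$, $\zeta(\frac32)=2.612\ldots$ and $\zeta(\frac52)>1$. We claim that for $R\ge0$ and $|\theta|\le\pi$,
$$-0.6\le\operatorname{Re}Z_{-1/2}<0,\qquad\operatorname{Re}Z_{1/2}\le-1.1.\tag{7}$$
Each term of the series in (3) has negative real part, and $|Z_{-1/2}|\le\pi^{-1}(1-2^{-3/2})\zeta(\frac32)<0.6$. On the imaginary axis the series for $\operatorname{Im}Z_{-1/2}$ alternates, so its modulus is at most $1/(2\sqrt2\,\pi)$. Therefore $\operatorname{Re}Z_{1/2}(R+i\theta)\le\operatorname{Re}Z_{1/2}(i\theta)\le\zeta(\frac12)+2^{-3/2}<-1.1$, which proves (7).

Thus $\psi=-Z_{3/2}$ is convex on $[0,\infty)$, satisfies $\psi'\ge1.46$, and has a unique zero $R_*$, which lies in $(1,2)$. Also $Z_{5/2}>1$ on $[0,R_*]$. Set
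$$R(\kappa)=\begin{cases}1,&\kappa\le0,\\R_*+\kappa,&\kappa>0,\end{cases}\qquad K=1+|\kappa|+R(\kappa)^{5/2},\qquad\sigma=\sigma_0\operatorname{sgn}(\kappa-1)\min(1,|\kappa-1|),$$
where $\sigma_0$ is a small absolute constant. Define $R_\sigma\in(1,2)$ by $\psi(R_\sigma)=\sqrt{2\pi}\,\sigma$.

**Lemma 4.** For every real $\kappa$:

(a) $\operatorname{Re}Y_\kappa(R(\kappa)+i\theta)\le-cK$ for $|\theta|\le\pi$.

(b) $Y_\kappa(R)\le-c(1+|\kappa|+R^{5/2})$ for $R$ between $R_\sigma$ and $R(\kappa)$.

(c) There is an arc $\Gamma_\sigma$ in $\Omega$ from $e^{R_\sigma}+i0$ to $e^{R_\sigma}-i0$ on which $\lambda=A_1(z)$ runs upward along a segment of $\sigma+i\mathbb R$ symmetric about $\sigma$. The arc is uniformly bounded and stays away from $1$. It passes to the left of $0$ if $\sigma>0$. On it $|z|\asymp|\lambda|$, $|dz|\le C|d\lambda|$, and
$$\operatorname{Re}\big(XA_1+\tau(A_2-A_1)\big)\le-c(\mu+\tau|\lambda|^2).\tag{8}$$

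*Proof.* The function $\operatorname{Re}Y_\kappa$ is even in $\theta$, with second $\theta$-derivative $\operatorname{Re}(Z_{1/2}-\kappa Z_{-1/2})$.

Let $\kappa\le0$. By (7), $\operatorname{Re}Y_\kappa(1+i\theta)\le Y_\kappa(1)$. On $[1,R_\sigma]$ we have $Y_\kappa\le-1-\sqrt{2\pi}\sigma_0|\kappa|$. This proves (a) and (b) in this case.

Let $\kappa>0$. For $R_*\le R\le R_*+\kappa$, convexity of $\psi$ gives
$$Y_\kappa(R)=-\kappa\psi(R)-Z_{5/2}(R_*)+\int_{R_*}^R\psi\le-1-\tfrac12\kappa\psi(R).$$
If $\kappa\le1$, then also $Y_\kappa\le\sqrt{2\pi}\sigma_0-1$ on $[R_\sigma,R_*]$. This proves (b) for $\kappa\le2$. For $\kappa>2$, use in addition $\psi(R)\ge\sqrt{2\pi}\sigma_0$, $\kappa\ge R-R_*$ and (3).

At $R=R(\kappa)$ we have $\psi(R)\ge1.46\kappa$, so (7) gives
$$\operatorname{Re}Y_\kappa(R+i\theta)-Y_\kappa(R)\le(3\kappa-5.5)_+\le\kappa^2/2\le0.35\,\kappa\psi(R).$$
Hence $\operatorname{Re}Y_\kappa\le-1-0.15\,\kappa\psi(R)\le-cK$, which is (a).

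For (c), write $\mathrm{Li}_a(z)=z\int_0^1\varpi_a(s)(1-sz)^{-1}ds$ with $\varpi_a(s)=(\log\frac1s)^{a-1}/\Gamma(a)$. In the upper half-plane this shows $\operatorname{Im}A_1<0$ and $A_1'\neq0$. There we also have
$$\operatorname{Im}\big(\mathrm{Li}_{3/2}\overline{\mathrm{Li}_{1/2}}\big)=|z|^2\operatorname{Im}z\iint\frac{(s-s')\varpi_{3/2}(s)\varpi_{1/2}(s')}{|1-sz|^2|1-s'z|^2}\,ds\,ds'<0.$$
The sign follows by symmetrizing in $s,s'$, since $\varpi_{3/2}/\varpi_{1/2}$ is decreasing.

Start at the real point near $0$ where $A_1=\sigma$, and follow the curve $A_1=\sigma-iy$, $y>0$, into the upper half-plane. It stays bounded, because $\operatorname{Re}A_1\to\infty$ at infinity. It stays away from $1$, because $A_1(1)<-1$. It can end only on the cut, where $\operatorname{Re}A_1=\psi(R)/\sqrt{2\pi}$, so it ends at $e^{R_\sigma}+i0$. Let $\Gamma_\sigma$ be this curve together with its reflection.

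The functions $A_1/z$ and $A_1'$ have no zeros in $\Omega$ or on the sides of the cut. This gives the bounds on $|z|$ and $|dz|$. On the upper half of the arc,
$$\frac d{dy}\operatorname{Re}(A_2-A_1)=\operatorname{Im}\frac{\mathrm{Li}_{3/2}}{\mathrm{Li}_{1/2}}<0,$$
while near $0$
$$A_2-A_1=\mathsf v\lambda^2/2+O(\lambda^3).\tag{9}$$
Hence $\operatorname{Re}(A_2-A_1)\le C\sigma^2-cy^2$ on the whole arc. Since $X\sigma=-\sigma_0\mu$ and $\tau\sigma^2\le\sigma_0^2\mu$, (8) follows for small $\sigma_0$. ∎

## 4. The finite system

Throughout this section $n\ge n_0$ is large, $|\kappa|\le\log^2n$, and $|z|\le\exp(2+\log^2n)$. The symbol $o(\tau)$ denotes a quantity bounded by $\tau$ times a function of $n$ that tends to zero.

### Coordinates

Write the Bethe variable of [1] as $w=w_\phi=-\rho+\rho\bar\rho\phi$. Put
$$D=(1-\bar\rho\phi)(1+\rho\phi),\qquad P_k(\phi)=\int_0^\phi\frac{y^k\,dy}{D(y)},\qquad J=-\frac D{n\phi},$$
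$$Q=(1-\bar\rho\phi)^N(1+\rho\phi)^M=e^{-nP_1}.$$
The real parts of the $P_k$ are single-valued. The *roots* are the $L$ solutions of $Q(\phi)=z$. For $z\ne0,1$ they are simple and satisfy $d\phi/d\nu=J(\phi)$.

Define $\phi(s)=s-\delta s^2/3+O(s^3)$ by $P_1(\phi(s))=s^2/2$. This map is conformal on a disc whose radius is independent of $\rho\in[0,1]$. At $\phi=\phi(\varepsilon\xi)$ we have, uniformly in $\rho$,
$$\sqrt nP_0=\xi+\frac{\varepsilon\delta\xi^2}6+O(\varepsilon^2|\xi|^3),\qquad nP_1=\frac{\xi^2}2,\qquad n^{3/2}P_2=\frac{\xi^3}3-\frac{\varepsilon\delta\xi^4}{12}+O(\varepsilon^2|\xi|^5).\tag{10}$$

Fix a small absolute constant $r$. The roots in $\phi(\{|s|\le r\})$ are called *near* and the others *far*. The near roots are exactly the points $\phi(\varepsilon\xi)$, where $\xi$ is a node with $|\xi|\le r/\varepsilon$.

Let $\mathcal C$ be the following upward contour. Its *inner part* is $\phi(i[-r,r])$. Its *outer part* joins the two endpoints horizontally to $i\mathbb R$ and then follows $i\mathbb R$ to infinity. Thus $|\operatorname{Re}\phi|=O(r^2)$ on $\mathcal C$.

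On the inner part $Q\ge1$. On the outer part $|Q|\ge(2+|\phi|)^{cn}$, by Taylor expansion on the horizontal pieces and by $|Q(iy)|\ge(1+y^2/4)^{n/2}$. So for $z\in\Omega$ no root lies on $\mathcal C$, and $\tilde\ell=\log(1-z/Q)$ is defined there by its principal branch. By continuity from $z=0$, there are $M$ roots $u$ to the left of $\mathcal C$ and $N$ roots $v$ to its right.

### The exact formula

For $X\in\Lambda$, let $p$ be the corresponding value of $\mathcal N_t(m)$, so that $\{\mathsf X\le X\}=\{\mathsf y_p(t)>m\}$. Put $g=w^{p'}(1+w)^{-q}e^{tw}$, where $(p',q)=(p,p+m)$ for step data and $(p',q)=(0,m+1+d(p-1))$ for flat data. Differentiation shows that
$$\log g=\text{const}+\tilde x\sqrt nP_0+\tilde\gamma nP_1-\tau n^{3/2}P_2 .\tag{11}$$
With $\alpha=L/(L-1)$, in the step case $\tilde x=X-\alpha\tau$ and $\tilde\gamma=\gamma$. In the flat case $\tilde x=X-\alpha\tau+\varepsilon\delta/3$, and $\tilde\gamma$ is a real number whose value will not matter.

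A state $(U,V)$ now consists of equally many left and right roots. In the flat case we require $V=v(U)$, where $v(u)$ is the unique right root at which $w(1+w)^{d-1}$ takes the same value as at $u$. For near roots this map is $\xi\mapsto-\xi$. A state is *near* if all its roots are near.

With $u,v$ ranging over all left and right roots, define
$$e^{2\tilde B}=\frac{\prod_u(-w_u)^N\prod_v(1+w_v)^M}{\prod_{u,v}(w_v-w_u)},\qquad e^{\tilde h(u)}=\prod_v\Big(1-\frac{w_v}{w_u}\Big),\qquad e^{\tilde h(v)}=\prod_u\frac{w_v-w_u}{1+w_v},$$
$$G=\prod_u(-w_u)^{-p'}\prod_v(1+w_v)^{-q}e^{tw_v}\cdot\frac{\prod_Ug}{\prod_Vg}.$$
Let $\tilde h(0)$ be given by the formula for left roots, evaluated at $\phi=0$. Continuing all branches from $z=0$, set
$$\tilde W=G\times\begin{cases}e^{2\tilde B}\det\Big[\dfrac1{u-v}\Big]^2_{U\times V}\displaystyle\prod_{U\cup V}Je^{2\tilde h}&\text{(step)},\\[3mm] e^{\tilde B-\tilde h(0)/2}\displaystyle\prod_v(1+w_v)^{1-d/2}\,\det\Big[\frac1{u-v(u')}\Big]_{U\times U}\prod_UJ\prod_{U\cup V}e^{\tilde h}&\text{(flat)}.\end{cases}$$

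Theorems 7.1 and 7.2 of [1], with their determinants expanded, state that for small circles
$$\mathbb P(\mathsf X\le X)=\oint\sum_{(U,V)}\tilde W\frac{dz}{2\pi iz}.\tag{12}$$
The quantity called $z^L$ there is our $(-\rho)^N\bar\rho^Mz$. We used identity (13) below to rewrite the flat prefactor and to remove the restriction $1\le p\le N$.

The proofs of those theorems identify $\sum\tilde W$ with the determinantal integrand of [1, Proposition 6.1], which is holomorphic for all $z\ne0$. Our expression for $\sum\tilde W$ is holomorphic in the part of $\Omega\setminus\{0\}$ under consideration. By the identity theorem, (12) therefore holds on every circle $|z|=e^R$ with $1\le R<2+\log^2n$.

The residue theorem and integration by parts give
$$\sum_vf(v)-Nf(1/\bar\rho)=\int_{\mathcal C}f'\tilde\ell\,\frac{d\phi}{2\pi i},\qquad\sum_uf(u)-Mf(-1/\rho)=-\int_{\mathcal C}f'\tilde\ell\,\frac{d\phi}{2\pi i},$$
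for $f$ holomorphic and of at most linear growth on the relevant side of $\mathcal C$. Put $\langle\!\langle f\rangle\!\rangle=\sum_Uf-\sum_Vf+\int_{\mathcal C}f'\tilde\ell\,\frac{d\phi}{2\pi i}$. Then
$$G=e^{\langle\!\langle\log g\rangle\!\rangle},\qquad\tilde h(\phi_0)=\pm\int_{\mathcal C}\frac{\tilde\ell(\phi)}{\phi-\phi_0}\frac{d\phi}{2\pi i},$$
with the upper sign on the left. Define
$$\tilde A_1=\sqrt n\int_{\mathcal C}P_0'\tilde\ell\frac{d\phi}{2\pi i},\qquad\tilde A_2=-n^{3/2}\int_{\mathcal C}P_2'\tilde\ell\frac{d\phi}{2\pi i}.$$
The integral of $P_1'\tilde\ell$ vanishes, because this function has the primitive $-\mathrm{Li}_2(z/Q)/n$. Hence
$$M\sum_v\log(1+w_v)=N\sum_u\log(-w_u)=\sqrt n\,\tilde A_1.\tag{13}$$

A residue computation gives $\int_{\mathcal C}P_0'Q^{-k}\frac{d\phi}{2\pi i}=b_k:=\binom{kL}{kN}\rho^{kN}\bar\rho^{kM}$. Integration by parts gives $kn\int P_2'Q^{-k}=-\int Q^{-k}$. Since $1=P_0'-\delta P_1'-\rho\bar\rho P_2'$, we recover the series of Derrida and Lebowitz [10] near $z=0$:
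$$\tilde A_1=-\sqrt n\sum_{k\ge1}\frac{b_kz^k}k,\qquad\tilde A_2=-\sqrt n\sum_{k\ge1}\frac L{kL-1}\frac{b_kz^k}k .\tag{14}$$
In particular $\tilde A_2-\alpha\tilde A_1=O(z^2)$.

### Comparison with the limit

**Lemma 5.** Let $z$ stay a fixed distance from $1$, and put $R_+=\max(1,R)$. Then $\tilde A_i-A_i=O(\varepsilon^2\min(|z|,R_+^C))$. For the empty state, $\tilde W=We^\Delta$ with
$$\Delta=X(\tilde A_1-A_1)+\tau\big[(\tilde A_2-\alpha\tilde A_1)-(A_2-A_1)\big]+O(\varepsilon^2R_+^C).\tag{15}$$
For $R\ge1$ and any near state, put $S=1+\sum_{U\cup V}|\xi|$. Then $\tilde W=We^\Delta$ with
$$\Delta=\varepsilon\delta\Big\langle\frac{x\xi^2}6+\frac{\tau\xi^4}{12}\Big\rangle+O\big(\varepsilon^2\tau(1+|\kappa|)R^CS^5\big),\tag{16}$$
$$|\Delta|\le o(\tau)+\sum_{\pm\eta_j\in U\cup V}\big(C_0r\tau a_j(|\kappa|+|\eta_j|^2)+CR\big),\tag{17}$$
where $C_0$ is absolute and independent of $r$.

*Proof.* The outer part of $\mathcal C$ and the part $|\omega|>r/\varepsilon$ of $i\mathbb R$ contribute $O(|z|e^{-cn})$ to all the integrals below. For the Cauchy integrals, note that near roots satisfy $\operatorname{Re}s^2=-2R\varepsilon^2$. So $|\operatorname{Im}s|\le0.8r$, and they stay away from these parts.

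On the inner part, $\tilde\ell(\phi(\varepsilon\omega))=\ell(\omega)$. For fixed $k$,
$$\int_{i\mathbb R}|\omega|^k|\ell(\omega)|\,|d\omega|\le C\min(|z|,R_+^C).$$
This holds up to the cut, since the singularities of $\ell$ are logarithmic. As $\ell$ is even, the terms of order $\varepsilon$ in (10) integrate to zero. This proves the bounds on $\tilde A_i-A_i$.

*The factor $\tilde B$.* Up to negligible terms, $\tilde A_1-A_1=\int f(\varepsilon\omega)\ell(\omega)\,d\omega$ over the inner part, where $f$ is even, holomorphic and $O(s^2)$. Use $z\partial_z\ell=\ell'/\omega$ and integrate by parts. This shows that $z(\tilde A_1'-A_1')$ obeys the same bound as $\tilde A_1-A_1$.

Write $\sum_v1/v=n+\beta$. Since $Q'(0)=0$, we have $\sum_u1/u=-n-\beta$. Differentiating (13) gives $z\tilde A_1'=-\varepsilon\beta$. Also
$$\sum_{u,v}\frac{J(v)-J(u)}{v-u}=\frac1n\sum_{u,v}\Big(\frac1{uv}+\rho\bar\rho\Big)=-2\beta-\frac{\beta^2}n .$$
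Hence $2z\tilde B'=\beta^2/n=(z\tilde A_1')^2$, which is the relation that defines $B$ from $A_1$. Integration gives $\tilde B-B=O(\varepsilon^2R_+^C)$.

*The remaining factors.* The function
$$\log\frac{\phi(s)-\phi(s')}{s-s'}=-\frac\delta3(s+s')+O(|s|^2+|s'|^2)\tag{18}$$
is holomorphic on a fixed bidisc. Differentiating it in $s$ gives
$$\tilde h(\phi(\varepsilon\xi))=h(\xi)\mp\varepsilon\delta A_1/3+O(\varepsilon^2R^C|\xi|),$$
with the upper sign for left nodes. These first-order terms cancel because $|U|=|V|$.

Let $k=|U|$. By Cauchy's product formula and (18),
$$\varepsilon^k\det\Big[\frac1{u-v}\Big]=\det\Big[\frac1{\xi-\eta}\Big]\exp\Big(\frac{\varepsilon\delta}3\sum_{U\cup V}\xi+O\Big(\varepsilon^2k\sum_{U\cup V}|\xi|^2\Big)\Big).$$
Furthermore
$$J(\phi(\varepsilon\xi))=-\frac\varepsilon\xi\phi'(\varepsilon\xi)=-\frac\varepsilon\xi\exp\Big(-\frac{2\varepsilon\delta\xi}3+O(\varepsilon^2|\xi|^2)\Big).$$
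In the step case the first-order terms in these two displays cancel.

In the flat case they leave $-\frac{\varepsilon\delta}3(\sum_U\xi-\sum_V\xi)$. Plemelj's formula and (18) give
$$\tilde h(0)=\tfrac12\log(1-z)-\varepsilon\delta A_1/3+O(\varepsilon^2R_+^C),$$
and (13) gives $\prod_v(1+w_v)^{1-d/2}=e^{-\varepsilon\delta\tilde A_1/2}$. The total first-order term is therefore $-\frac{\varepsilon\delta}3\langle\xi\rangle$. It is cancelled by the term $\varepsilon\delta/3$ in $\tilde x$. Also $\langle\!\langle P_1\rangle\!\rangle=0$ for near flat states, so $\tilde\gamma$ drops out.

Now (10), (11) and $\alpha-1\le\varepsilon^2$ give (15) and (16).

*The bound (17).* The errors not attached to a node total $o(\tau)$. Since $k\le Cn$, the node $\xi=\pm\eta_j$ contributes at most
$$C_1\tau\varepsilon|\xi|^2(|\kappa|+|\xi|^2)+C|\xi|^2,$$
with $C_1$ absolute. We have $\varepsilon|\xi|^2\le2ra_j+2\varepsilon R$. For $j\ne0$, (1) gives $\varepsilon R\le ra_j$. For the at most two nodes with $j=0$, the term $2\varepsilon R$ contributes $o(\tau)$. Finally, $C|\xi|^2\le r\tau a_j|\xi|^2+C'R$, because $|\xi|^2=O(R)$ when $a_j$ is bounded. ∎

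We fix $r$ so that $C_0r\le1/12$.

**Lemma 6.** For $R\ge1$, the quantities $|W|$, $|\tilde W|$ and (for near states) $|W|e^{|\Delta|}$ are bounded by
$$\overline W=e^{\tau\operatorname{Re}(A_2-\kappa A_1)+o(\tau)+CR^2}\prod_{\pm\eta_j}(1+|j|)\,e^{CR-\tau\chi(a_j)+\tau a_j(|\kappa|+|\eta_j|^2)/12}\prod_{\text{far }\phi}(2+|\phi|)^{-c\tau n^{3/2}}.$$
The products run over the nodes and the far roots of the state. The bound on $|W|$ holds for all $\kappa$ and all $R\ge1$, without the term $o(\tau)$.

*Proof.* We first treat the far roots. The critical values of $Q$ lie in $\{0,1\}$, so $\{|Q|=e^R\}$ is a Jordan curve, symmetric about the real axis. Along it $dP_1=i\,d\vartheta$ with $\vartheta$ real, and hence
$$d\operatorname{Re}P_0=\frac{\operatorname{Im}\phi}{|\phi|^2}d\vartheta,\qquad d\operatorname{Re}P_2=-|\phi|^2\,d\operatorname{Re}P_0,\qquad d\operatorname{Re}\phi=(1+\rho\bar\rho|\phi|^2)\,d\operatorname{Re}P_0 .$$
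So all three real parts are monotone on the upper half of the curve.

The near portion of that half is a single arc, with endpoints at $s=re^{i\pi/4}+o(1)$ and $s=re^{3\pi i/4}+o(1)$. Outside this arc $|\phi|\ge r/2$. Integrating from the right endpoint, we find that far right roots satisfy
$$\operatorname{Re}\phi\ge r/2,\qquad\operatorname{Re}P_0\ge r/2,\qquad-\operatorname{Re}P_2\ge c\operatorname{Re}P_0 .$$
Far left roots satisfy the same inequalities with $\phi,P_0,P_2$ replaced by their negatives. On the curve,
$$\operatorname{Re}P_0=-\bar\rho^{-1}\log|1-\bar\rho\phi|+\rho R\varepsilon^2=\rho^{-1}\log|1+\rho\phi|-\bar\rho R\varepsilon^2 .$$
Using whichever of $\rho,\bar\rho$ is at least $1/2$, we get $|\operatorname{Re}P_0|\ge c\log(2+|\phi|)$ at far roots.

In (11) we have $|\tilde x|\sqrt n=o(\tau n^{3/2})$. The term $\tilde\gamma nP_1$ does not affect $|G|$, since $\operatorname{Re}P_1$ is the same at all roots. So each far root contributes at most $(2+|\phi|)^{-c\tau n^{3/2}}$ to $|G|$.

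A far root is at distance at least $r/4$ from $\mathcal C$ and from all roots on the other side. Hence $|\tilde h|\le C$ there, and clearly $|J|\le C\varepsilon(1+|\phi|)$. Since $|Q|\le e^{2n|\phi|}$ and $|Q(0)-z|\ge1$, Jensen's formula shows that at most $Cn(1+y)$ roots have modulus at most $y$.

Next we bound the determinants. By (1) and the separation just noted, $\varepsilon/|u-v|\le C\sqrt R$ for all pairs. Hadamard's inequality gives $\varepsilon^{2k}|\det|^2\le(CR)^kk!$, and likewise for the limiting determinant.

Order the left roots with the near ones first, by $|j|$, followed by the far ones, by modulus. Then $k!$ is at most the product of the ranks of the elements of $U$. These ranks are at most $2|j|+1$ for near roots and $Cn(1+|\phi|)$ for far roots. Polynomial factors at far roots are absorbed by their decay. Combining these bounds with (4), (5) and the nodewise estimates in the proof of Lemma 5 proves the lemma. ∎

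We draw two consequences.

First, **formula (2) holds on every circle $|z|=e^R$ with $R\ge1$.** Fix $R,X,\tau,\gamma$, and let $L=2N\to\infty$ with lattice parameters converging to these values. Lemmas 5 and 6 give dominated convergence of the right side of (12) to the right side of (2). The left side tends to $\Phi(X)$ by [1, Theorems 3.2 and 3.4(a)].

Second, for $R=R(\kappa)$ and any fixed $b$,
$$\sum_{\text{nonempty states}}\overline W\prod_{\pm\eta_j}(1+|\eta_j|)^b\le C_be^{-c\tau K}.\tag{19}$$
Indeed, for this $R$ the function $\chi$ is increasing, and $\chi(a_j)\ge a_j(|\kappa|+|\eta_j|^2)/3\ge|j|/3$. So the exponent of each node in $\overline W$ is at most $CR-\tau\chi(a_0)/2-c|j|$. A far root also supplies a factor $e^{-\tau\chi(a_0)/2}$, and what remains of its weight is summable by the root count above.

A nonempty state has at least two elements. By (6) and Lemma 4(a), the sum is therefore at most
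$$Ce^{-c\tau K+o(\tau)+CR^2}\prod_{j}\big(1+e^{CR-c|j|}\big)^2\le Ce^{-c\tau K+o(\tau)+C'R^2}.$$
Since $K\ge R^{5/2}$, (19) follows. The same argument gains a factor $e^{-cn}$ for the sum over states containing a far root or a node with $|\xi|>r/\varepsilon$.

## 5. Proof of Theorem 1

**Proposition 7.** For $n\ge n_0$ and $X\in\Lambda$ with $|\kappa|\le\log^2n$,
$$\big|\mathbb P(\mathsf X=X)-\Phi(X)+\Phi(X-\varepsilon)\big|\le C\mathcal E\,\varepsilon\tau^{-1/2}e^{-c\mu},\tag{20}$$
$$\mathbb P(\mathsf X\le X)\le Ce^{-c|X|}\quad\text{if }\kappa\ge2.\tag{21}$$
For all real $X$,
$$\Big|\Phi'(X)-\frac{e^{-X^2/(2\mathsf v\tau)}}{\sqrt{2\pi\mathsf v\tau}}\Big|\le C\tau^{-1}e^{-c\mu}.\tag{22}$$

*Proof.* Use (2) and (12) on the circle $|z|=e^{R(\kappa)}$. Replacing $X$ by $X-\varepsilon$ multiplies $W$ by $e^{-\varepsilon\langle\xi\rangle}$ and $\tilde W$ by $e^{-\langle\!\langle P_0\rangle\!\rangle}$. In the flat case this uses $V=v(U)$. For (20) we must therefore sum and integrate
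$$\tilde W\big(1-e^{-\langle\!\langle P_0\rangle\!\rangle}\big)-W\big(1-e^{-\varepsilon\langle\xi\rangle}\big).\tag{23}$$

*Nonempty states.* The bounds of Lemma 6 are unaffected by the shift of $X$ by $\varepsilon$. So states that are not near contribute $O(e^{-cn-c\tau K})$.

For near states, both $|\langle\!\langle P_0\rangle\!\rangle|$ and $\varepsilon|\langle\xi\rangle|$ are at most $C(1+|U|)$. By (10) and (16), expression (23) equals
$$\varepsilon^2\delta\,W\Big(\langle\xi\rangle\Big\langle\frac{x\xi^2}6+\frac{\tau\xi^4}{12}\Big\rangle+\frac{\langle\xi^2\rangle}6\Big)+O\big(\varepsilon^3\tau^2K^CS^C\,\overline W\big).$$
In the flat case the first term is zero.

In the step case, apply the involution $(U,V)\mapsto(-V,-U)$. It preserves $\langle f\rangle$ for odd $f$ and reverses its sign for even $f$. It preserves every factor of $W$ except $e^{\gamma\langle\xi^2/2\rangle}=e^{2\pi i\gamma l}$, where $l\in\mathbb Z$. After summation, this factor can be replaced by $i\sin2\pi\gamma l$, whose modulus is at most $|l|\,|\sin2\pi\gamma|$.

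By (19), the nonempty states thus contribute at most $C\varepsilon(\varepsilon^2+\varepsilon|\delta\sin2\pi\gamma|)e^{-c\tau K}$, where the second term is absent for flat data. This suffices, since $\tau K\ge\max(\tau,|X|)$.

*The empty state.* Here (23) vanishes at $z=0$, so the integrand has no pole. Deform the circle, inside $\Omega$, to $\Gamma_\sigma$ together with the two sides of the cut between $e^{R_\sigma}$ and $e^{R(\kappa)}$.

On the cut $a_0=0$. By (4), (6), (15) and Lemma 4(b), these segments contribute $O(\varepsilon^3e^{-c\tau(1+|\kappa|)})$.

The square bracket in (15) is $O(\varepsilon^2)$ on $\Gamma_\sigma$ and near $0$. By (14) it vanishes to second order at $0$, so by the Schwarz lemma it is $O(\varepsilon^2|z|^2)$. Thus on $\Gamma_\sigma$,
$$|\Delta|\le C\varepsilon^2(1+|X||\lambda|+\tau|\lambda|^2)\le C\varepsilon^2(1+\mu+\tau|\lambda|^2).$$
The multipliers $1-e^{-\varepsilon\tilde A_1}$ and $1-e^{-\varepsilon A_1}$ are $O(\varepsilon|z|)$, and they differ by $O(\varepsilon^3|z|)$. By (8), the arc contributes at most
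$$C\varepsilon^3\int e^{-c(\mu+\tau|\lambda|^2)}|d\lambda|\le C\varepsilon^3\tau^{-1/2}e^{-c\mu}.$$
This proves (20).

For (21), apply the same bounds to (12) itself. Now $\sigma=\sigma_0>0$, so the deformation does not cross the pole at $0$, and $|z|\ge c$ on $\Gamma_\sigma$.

For (22), differentiate (2), which multiplies $W$ by $\langle\xi\rangle$. All contributions other than the empty state on $\Gamma_\sigma$ are $O(e^{-c\tau(1+|\kappa|)})$. The remaining one is
$$\int e^{X\lambda+\tau(A_2-A_1)}(1+O(\lambda))\frac{d\lambda}{2\pi i}.$$
The exponent $X\lambda+\mathsf v\tau\lambda^2/2$ also satisfies (8). By (9), replacing the integrand by $e^{X\lambda+\mathsf v\tau\lambda^2/2}$ costs at most
$$C\int(|\lambda|+\tau|\lambda|^3)e^{-c(\mu+\tau|\lambda|^2)}|d\lambda|\le C\tau^{-1}e^{-c\mu}.$$
Extending the integral to $\sigma+i\mathbb R$ costs $O(e^{-c(\mu+\tau)})$ and yields the Gaussian density. ∎

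**Proof of (a).** We may assume $n\ge n_0$, since the sum is at most $2$. Summing (20) over the window $|\kappa|\le\log^2n$ gives $O(\mathcal E)$. By (22), the mass of $\Phi$ outside the window is $O(e^{-c\tau\log^2n})=O(1/n)$. Both laws have total mass one, so the mass of $\mathsf X$ outside the window is $O(\mathcal E)$.

**Proof of (b).** The upper bound follows from (a) and $\Phi'\le C\tau^{-1/2}$. By (22), $\Phi$ gives mass at least $1/2$ to an interval of length $C\sqrt\tau$. So it increases by at least $c\varepsilon/\sqrt\tau$ across some gap of $\Lambda$. The distribution function of $\mathsf X$ is constant on that gap, which gives the lower bound.

**Proof of (c).** Fix $N$ and $L$. By (14), $\tilde A_2-\alpha\tilde A_1=\mathsf v_n\tilde A_1^2/2+O(z^3)$, where by Stirling's formula
$$\mathsf v_n=\frac{b_2L^2}{\sqrt n\,b_1^2(L-1)(2L-1)}=\mathsf v\Big(1+\frac{1+11\rho\bar\rho}{8n}+O(n^{-2})\Big).$$
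This is the diffusion constant of [11] in our normalization.

Let $\tau\to\infty$ with $X=O(\sqrt\tau)$. In the proof of (20), only the empty state on $\Gamma_\sigma$ contributes more than $O(e^{-c\tau})$ to $\mathbb P(\mathsf X=X)$. Rescale $\lambda$ by $\sqrt\tau$. Dominated convergence gives, uniformly for such $X$,
$$\mathbb P(\mathsf X=X)=\varepsilon(2\pi\mathsf v_n\tau)^{-1/2}\big(e^{-X^2/(2\mathsf v_n\tau)}+o(1)\big).$$
Hence $\mathsf X/\sqrt\tau\Rightarrow\mathrm N(0,\mathsf v_n)$. By (22), the rescaled law $\Phi$ tends to $\mathrm N(0,\mathsf v)$. These two Gaussian laws are at Kolmogorov distance at least $c/n$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

Take $\tau_0=1$ and put $\mathcal R=1+\sqrt\tau/n$. We use the standard monotone coupling. When the clock of the bond $(m,m+1)$ rings, $\mathcal N(m)$ is replaced by $\min(\mathcal N(m-1),\mathcal N(m+1)+1)$, and likewise at its periodic copies. This rule preserves the order of height functions.

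**Step 1: an upper bound for all initial data.** We claim that
$$\mathbb E\max H_t\le\max H_0+C.\tag{24}$$
Let $H^+$ start from a uniformly random configuration, labelled so that $\min H_0^+\in[\max H_0,\max H_0+\varepsilon)$. Then $H_t\le H_t^+$. The uniform law is stationary and has current $n/(L-1)$. So $\mathbb EH_t^+(m)=\mathbb EH_0^+(m)$, and it suffices to show that the oscillation of $H_0^+$ has bounded mean.

Let $S_k$ be the number of particles in $\{1,\dots,k\}$ minus $\rho k$. Then $S_k/(L-k)$ is a martingale and $\mathbb ES_k^2\le n$. Doob's inequality on each half of the ring gives $\mathbb E\max_kS_k^2\le Cn$. This proves (24).

**Step 2: step data.** We claim that
$$d_W(\mathsf X,\mathrm N(0,\mathsf v\tau))\le C\mathcal R.\tag{25}$$
Let $\pi(X)=\Phi(X)-\Phi(X-\varepsilon)$ for $X\in\Lambda$. By (22), $\pi$ is within $O(1)$ of $\mathrm N(0,\mathsf v\tau)$ in $d_W$. In particular its mean is $O(1)$. Its first absolute moment outside the window $|\kappa|\le\log^2n$ is also $O(1)$. Inside the window, (20) gives
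$$\sum|X|\,|\mathbb P(\mathsf X=X)-\pi(X)|\le C\mathcal E\sqrt\tau\le C\mathcal R .$$

For the region below the window, let $k=\min(N,M)$. The oscillation of $m\mapsto\mathcal N_t(m)+\rho m$ is at most $n$. Its spatial average increases by $1/L$ at each jump, and the number of jumps is dominated by a Poisson variable of mean $kt$. We have
$$\frac{(k-n)t}L=\frac{k^2t}{L^2}\le4n^{3/2}\tau,\qquad\frac{kt}{L^2}\le2\sqrt n\,\tau.$$
Hence the negative part of $\mathsf X$ has $L^2$ norm at most $Cn\tau$. By (21) and the Cauchy–Schwarz inequality,
$$\mathbb E\big[|\mathsf X|;\ \mathsf X\text{ below the window}\big]\le Cn\tau e^{-c\tau\log^2n}\le C.$$

For the region above the window, (24) gives $\mathbb E\mathsf X\le C$. Subtracting the other two regions gives $\mathbb E[\mathsf X;\ \mathsf X\text{ above the window}]\le C\mathcal R$.

Altogether, $\sum_\Lambda|X|\,|\mathbb P(\mathsf X=X)-\pi(X)|\le C\mathcal R$. This sum dominates $d_W(\mathsf X,\pi)$, so (25) follows.

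**Step 3: arbitrary data.** Let $H_0$ attain its maximum at $m_0$. Let $H^-$ start from the step profile translated so that its peak is $(m_0,\max H_0)$. This is the smallest height function through that point, so $H_t^-\le H_t$. By (24) and (25),
$$\mathbb E\big[\max H_t-H_t(m)\big]+\mathbb E\big[H_t(m)-H_t^-(m)\big]=\mathbb E\max H_t-\mathbb EH_t^-(m)\le C\mathcal R .$$
Both random variables on the left are nonnegative. Together with (25), this proves the inequality in Theorem 2.

**Step 4: several times.** Order the distinct times, starting from $t_0=0$. Apply the inequality just proved, conditionally on the past, to each interval $[t_{i-1},t_i]$. The conditional law of
$$\frac{\max H_{t_i}-\max H_{t_{i-1}}}{\sqrt{\mathsf vT}}$$
is within $O(T^{-1/2}+n^{-1})$ of the law of the corresponding Brownian increment, uniformly in the past. So these increments converge jointly to independent Gaussians. Also $T^{-1/2}\mathbb E[\max H_{t_i}-H_{t_i}(m_i)]\to0$. This proves Theorem 2. ∎

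**Proof of Corollary 3.** Take $L=2N$. The height-function theorem of [5, §1.1] states the following in our notation. If $H_0(L\,\cdot)\to\mathfrak h$ in the local Hausdorff topology of hypographs, then $H_t(\gamma L)-\tau\Rightarrow\mathcal H(\gamma,\tau;\mathfrak h)$ in finite-dimensional distributions.

Every $\mathfrak h$ has such an approximating sequence: approximate it from above by Lipschitz functions, and approximate those by lattice profiles. Along any such sequence $\max H_0\to\max\mathfrak h$.

For each $T$, choose $L\ge T$ and an initial configuration with two properties. First, $|\max H_0-\max\mathfrak h_T|\le1$. Second, the joint laws of $H-\tau$ and $\mathcal H$ at the $k$ given points are within $1/T$ in the Lévy–Prokhorov metric. Theorem 2, applied along this sequence, gives the result. ∎
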